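\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\Large\bf $\sigma_L/\sigma_T$ and the helicity amplitudes of diffractive
$\pi^+\pi^-$ electroproduction from inclusive structure functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The ratio $\sigma_L/\sigma_T$ and the ratios of all five helicity amplitudes
for diffractive $\pi^+\pi^-$ ($\rho^0$) electroproduction at large $Q^2$ are
expressed through the inclusive ratio $F_L/F_T$ and the exponents of the
energy and $Q^2$ dependence of the total $\gamma^*p$ cross section. Provided
short distances dominate, the relations hold to all orders in $\alpha_s$, up
to terms proportional to the $\beta$-function. The resonances, the background
and their interference cancel, and for a pair of mass $M$ one has
$\sigma_L/\sigma_T=Q^2/(a^2M^2+2\eta^2|t|)$, with $a$ and $\eta$ fixed by
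inclusive scattering. No meson wave function or gluon distribution is needed.
\end{abstract}

\section{Introduction}

Since the work of Drell and S\"oding \cite{ds} it has been known that the
$\rho$ pole alone does not describe diffractively produced pion pairs. Ryskin
and Shabelski \cite{rs} pointed out that in deep inelastic scattering (DIS)
this should also be seen in the polarization. They added the non-resonant
amplitude to a Breit-Wigner one, for which $R=\sigma_L/\sigma_T=2$ was taken
as input. At $Q^2=10-30$ GeV$^2$ their ratio falls from about 2.5 at $M=0.6$
GeV to about 1.5 at $M=1.1$ GeV. A fall with $M$ was later observed at HERA
\cite{zeus,h1}. The H1 collaboration found it much stronger than the
interference effect and noted that it suggests a dependence on $Q^2/M^2$. The
recent gauge invariant calculation of the background \cite{lns} covers only
$Q^2\le0.5$ GeV$^2$.

In perturbative QCD the law $R=(Q^2/M^2)\gamma^2/(1+\gamma)^2$, where $\gamma$
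is the gluon anomalous dimension, was obtained from parton-hadron duality in
\cite{mrt}. The helicity flip amplitudes were computed in \cite{ik,knz}, and
three-parton states were included in \cite{aipsw,bous}. These are leading
order calculations which require a model for the gluon distribution. The
next-to-leading impact factors of \cite{nlo} refer to a longitudinal meson,
so they do not give $R$. For the longitudinal amplitude it is also known that
the mass spectrum tends to that of the pion form factor \cite{pol}.

In this paper we find $R$ and all the helicity ratios without expanding in
$\alpha_s$. Suppose that the light-quark part of the total $\gamma^*p$ cross
section is dominated by one Pomeron term $\propto W^{2\lambda}Q^{-2\nu}$,
where $W$ is the $\gamma^*p$ energy, and let $R_{DIS}=F_L/F_T$ for this part.
Under the assumptions listed in Sect.~2 we show that at large $Q^2$
\begin{equation}
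R=\frac{Q^2}{a^2M^2+2\eta^2|t|}\;,\qquad
a=\frac{\nu}{R_{DIS}}\;,\qquad
\eta=\frac{a-\nu-1}{2\nu-\lambda}\;.
\label{main}
\end{equation}

The closest earlier work in method is that of Cornalba, Costa and Penedones
\cite{ccp}. They showed that in a conformal theory the Pomeron has only two
couplings to a pair of conserved currents, at any value of the coupling
constant. Our eqs.~(\ref{tot}) and (\ref{NH}) are equivalent to their results
for the Compton amplitude. That representation has been fitted to exclusive
cross sections in strong coupling models \cite{cd}. The new step here is to
show that the same two couplings govern the production of a physical pion pair
in every helicity state, and to eliminate them in favour of $R_{DIS}$.

In Sect.~2 we derive the amplitudes and check them at leading order. In
Sect.~3 we obtain eq.~(\ref{main}) and the helicity ratios, sum the
kinematical corrections, and remove at $t=0$ the restriction to one Pomeron
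term.

\section{Production amplitudes}

We consider $W^2\gg Q^2\gg M^2,|t|$ with massless $u,d,s$ quarks, and make
three assumptions.

(i) The scattering is eikonal \cite{bks}. In any Fock state the partons keep
their momentum fractions $z_n$, transverse positions $\vec r_n$ and
helicities, and the interaction does not depend on flavour.

(ii) Short distances dominate. That is, the amplitude is a sum of matrix
elements $\langle\pi^+\pi^-|O|0\rangle$ of local operators, with coefficients
that do not depend on the final state, and its large $Q^2$ limit may be taken
term by term. For the longitudinal amplitude this is the usual consequence of
the factorization theorem \cite{cfs}. For the other amplitudes no all-order
proof is known. At leading order their end-point regions are suppressed by the
growth of the structure functions with $Q^2$ \cite{mrt,ik}, and we assume that
this persists.

(iii) Terms proportional to the $\beta$-function are dropped in the
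coefficients, which are then those of a conformal theory \cite{bkm}.

We shall show that the cross section for a photon of polarization $j$ is
\begin{equation}
\frac{d\sigma_j}{dM^2dt}\;\propto\;v_\pi^3\,|F_\pi(M^2)|^2
\int d\Omega\,\Big|\sum_i\hat k_iA_{ij}\Big|^2 ,
\label{xs}
\end{equation}
\begin{equation}
A_{ij}=i^{\,\ell_j-\ell_i}\,Q\int_0^\infty\zeta d\zeta\;
J_{\ell_i}(M\zeta)\,N_{ij}(\zeta)\,K_{\ell_j}(Q\zeta)\;.
\label{A}
\end{equation}
Here $F_\pi$ is the pion electromagnetic form factor,
$v_\pi^2=1-4m_\pi^2/M^2$, and $\hat k$ is the $\pi^+$ direction in the
helicity frame of the pair. The indices take the values $L,x,y$, with
$\ell_L=0$ and $\ell_x=\ell_y=1$. The $x$ axis points along the transverse
momentum $\vec\Delta$ of the pair, $t=-\Delta^2$. The matrix $N_{ij}$ is given
in eq.~(\ref{N}) below.

\subsection{Wave functions}

For a state with any number of partons define
\begin{equation}
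\vec b=\sum_nz_n\vec r_n\;,\qquad
\zeta^2=\sum_nz_n(\vec r_n-\vec b)^2 .
\end{equation}
For two partons $\zeta$ is the variable used in \cite{bt}. The operator
$P^+(\hat\zeta^2+\hat b^2)$ generates a special conformal transformation.
Together with $P^-=(\hat M^2+P_t^2)/2P^+$ and the dilatation at fixed $P^+$ it
forms an $SO(2,1)$ algebra \cite{aff}. After the centre of mass motion is
subtracted, one is left with operators that commute with $\vec b$ and
$\vec P_t$ and obey
\begin{equation}
[\hat\zeta^2,\hat M^2]=4G\;,\qquad [G,\hat M^2]=-2\hat M^2\;,\qquad
[G,\hat\zeta^2]=2\hat\zeta^2 .
\label{alg}
\end{equation}
Here $G$ is the internal dilatation and $\hat M^2$ is the full, interacting
mass operator.

Let $|J_L\rangle$ and $|J_\alpha\rangle$, $\alpha=x,y$, be the internal states
created from the vacuum by the components $J^+/P^+$ and
$J^\alpha-P^\alpha J^+/P^+$ of the electromagnetic current. A conserved
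current is a conformal operator with no anomalous dimension. Hence
\begin{equation}
\begin{gathered}
\hat\zeta^2|J_i\rangle=0\;,\qquad G|J_i\rangle=-(\ell_i+1)|J_i\rangle\;,\\
\langle J_i|\delta(\hat M^2-s)|J_j\rangle=C\,s^{\ell_i}\delta_{ij}\;,
\end{gathered}
\label{prim}
\end{equation}
with a single constant $C$ by Lorentz invariance. Thus
$|M,i\rangle=M^{-\ell_i}\delta(\hat M^2-M^2)|J_i\rangle$ are the three equally
normalized polarization states of a spin one system. Commuting $\hat\zeta^2$
through a function of $\hat M^2$ by means of (\ref{alg}) and (\ref{prim}), we
get
\begin{equation}
\hat\zeta^2g(\hat M^2)|J_i\rangle=
-4\,\big[sg''(s)+(\ell_i+1)g'(s)\big]_{s=\hat M^2}\,|J_i\rangle\;.
\label{bes}
\end{equation}
So $\hat\zeta^2$ does not lead out of the space of states created by the
current.

To diagonalize $\hat\zeta^2$ with definite phases we use the conformal
transformation
\begin{equation}
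U=\exp\Big\{-\frac{i\pi}4\Big[\frac{\hat M^2+P_t^2}{P^+}
+P^+(\hat\zeta^2+\hat b^2)\Big]\Big\}\;,
\end{equation}
where an arbitrary unit of mass is set to one. Measure $s$ in units of $P^+$.
By (\ref{bes}), the Laguerre functions $e^{-s/2}L_n^\ell(s)$ are a complete
set of eigenfunctions of $(\hat M^2/P^++P^+\hat\zeta^2)/2$, with eigenvalues
$2n+\ell+1$. Multiplied by $s^{\ell/2}$, they are also eigenfunctions of the
Hankel transform of order $\ell$, with eigenvalues $(-1)^n$. Therefore $U$ is,
up to a common phase, $(-i)^\ell$ times the Hankel transform in $M$ times the
Fourier transform in $\vec P_t$.

It follows that $U$ turns the spin one state with four-momentum
\begin{equation}
\Pi=(\Pi^+,\Pi^-,\vec\Pi_t)=P^+\Big(1,\;\frac{\zeta^2+b^2}2,\;\vec b\Big)\;,
\qquad\Pi^2=(P^+\zeta)^2 ,
\label{Pi}
\end{equation}
into an eigenstate $|\zeta,\vec b,i\rangle=U|\Pi,i\rangle$ of $\hat\zeta^2$
and $\hat b$, and that
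\begin{equation}
\langle\zeta,\vec b,i|M,\vec P_t,j\rangle\;\propto\;
\delta_{ij}\,i^{\,\ell_j}J_{\ell_j}(M\zeta)\,e^{i\vec P_t\cdot\vec b} .
\label{wfM}
\end{equation}

The hadronic part of the photon state is
$|\gamma_j\rangle=eQ^{1-\ell_j}(\hat M^2+Q^2)^{-1}|J_j\rangle$, apart from a
point-like term which does not scatter. The sign of the longitudinal state is
the usual one, for which the two non-flip amplitudes have the same sign. Since
$\int_0^\infty dM\,M^{\ell+1}J_\ell(M\zeta)/(M^2+Q^2)=Q^\ell K_\ell(Q\zeta)$,
\begin{equation}
\langle\zeta,\vec b,i|\gamma_j\rangle\;\propto\;
\delta_{ij}\,i^{\,\ell_j}\,QK_{\ell_j}(Q\zeta)\;.
\label{wfQ}
\end{equation}
Eqs.~(\ref{wfM}) and (\ref{wfQ}) include all Fock components.

\subsection{Amplitude for scattering on the proton}

By (i) the operator $T=1-S$ commutes with $P^+$, $\hat b$ and $\hat\zeta^2$.
Between the states $|\zeta,\vec b,i\rangle$ it is therefore a $3\times3$
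matrix $N_{ij}(\zeta,\vec b)$. We put
$N_{ij}(\zeta)=\int d^2b\,e^{-i\vec\Delta\cdot\vec b}N_{ij}(\zeta,\vec b)$.
Then (\ref{wfM}) and (\ref{wfQ}) show that
$\langle M,\vec\Delta,i|T|\gamma_j\rangle$ is given by (\ref{A}), up to a
constant. By the optical theorem the same matrix gives the total cross
sections. They are the real parts of
\begin{equation}
\sigma_j^{tot}=C'Q^2\int_0^\infty\zeta d\zeta\;K_{\ell_j}^2(Q\zeta)\,
N_{jj}(\zeta)\big|_{\Delta=0}\;,
\label{tot}
\end{equation}
where $C'$ does not depend on $j$.

The vector (\ref{Pi}) is the sum of the null vectors
$z_nP^+(1,r_n^2/2,\vec r_n)$. Its Lorentz transformations are the conformal
transformations of the transverse plane \cite{ccp}, by which the Pomeron
states are classified \cite{lip}. The leading Pomeron has zero conformal spin.
This means that it is a superposition of operators $T(n)$, labelled by null
vectors $n=(1,b_0^2/2,\vec b_0)$, which are scalars under this group and under
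reflections. They are homogeneous of some degree $-\kappa$ in $n$ and grow
with energy as $(P^+)^\lambda$.

In the rest frame of $\Pi$ the only available direction is the unit vector $u$
along the space part of $n$. The matrix of $T(n)$ must then be
\begin{equation}
(P^+\zeta)^\lambda\,f\;(c_1\delta_{ij}+c_2u_iu_j)\;,\qquad
f=\Big(\frac{\sqrt{\Pi^2}}{2\,\Pi\cdot n}\Big)^\kappa
=\Big(\frac\zeta{\zeta^2+\rho^2}\Big)^\kappa ,
\label{two}
\end{equation}
where $\vec\rho=\vec b-\vec b_0$ and $c_1,c_2$ are constants. The polarization
vectors of the states $|\Pi,i\rangle$ are
$E_\alpha=(0,b_\alpha,\vec e_\alpha)$ and
$E_L=\Pi/\sqrt{\Pi^2}-(0,\zeta,\vec0)$. Up to a common sign
$u_i=\sqrt{\Pi^2}\,(E_i\cdot n)/(\Pi\cdot n)$, which gives
$$u_\alpha=\frac{2\zeta\rho_\alpha}{\zeta^2+\rho^2}\;,\qquad
u_L=\frac{\rho^2-\zeta^2}{\zeta^2+\rho^2}\;.$$

Let $D=\zeta\,\partial/\partial\zeta$ and
$\partial_\alpha=\partial/\partial b_\alpha$. Direct differentiation gives
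$$Df=\kappa u_Lf\;,\qquad\zeta\partial_\alpha f=-\kappa u_\alpha f\;,\qquad
Du_L=u_L^2-1\;,$$
$$\zeta\partial_\alpha u_L=u_\alpha(1-u_L)\;,\qquad
\zeta\partial_\alpha u_{\alpha'}=(1-u_L)\delta_{\alpha\alpha'}
-u_\alpha u_{\alpha'}\;.$$
Hence $\kappa[(\kappa+1)u_iu_j-\delta_{ij}]f=H_{ij}f$, where
$$H_{LL}=D^2,\qquad H_{L\alpha}=H_{\alpha L}=-\zeta\partial_\alpha(D+1),\qquad
H_{\alpha\alpha'}=\zeta^2\partial_\alpha\partial_{\alpha'}
-\delta_{\alpha\alpha'}D\;.$$
With two new constants $c_0$ and $c$, eq.~(\ref{two}) and the trace of the
last identity become
\begin{equation}
N_{ij}=(P^+\zeta)^\lambda(c_0\delta_{ij}-cH_{ij})f\;,\qquad
(D^2-2D+\zeta^2\vec\partial^{\,2})f=\kappa(\kappa-2)f\;.
\label{NH}
\end{equation}

These relations are linear and do not contain $\vec b_0$, so they survive the
integration over $\vec b_0$ with any proton vertex. After the Fourier
transform, $\partial_\alpha\to i\Delta_\alpha$, the second one has the
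solutions $\zeta I_{\pm(\kappa-1)}(\Delta\zeta)$. They start as $\zeta^\kappa$
and $\zeta^{2-\kappa}$ and are interchanged by $\kappa\to2-\kappa$, which
leaves (\ref{NH}) unchanged. A Pomeron term with a definite power of $Q^2$
contains one of them, and we choose $\kappa$ so that it is
$$h(\zeta)=\zeta^\kappa\sum_{m=0}^\infty
\frac{\Gamma(\kappa)}{m!\,\Gamma(\kappa+m)}\Big(\frac{\Delta\zeta}2\Big)^{2m}.$$
Put $n_L=c_0-c\kappa^2$ and $n_T=c_0+c\kappa$. The non-zero elements are then
\begin{equation}
\begin{aligned}
N_{LL}&=\zeta^\lambda\,[\,n_L-c(D^2-\kappa^2)\,]\,h\;,\\
N_{yy}&=\zeta^\lambda\,[\,n_T+c(D-\kappa)\,]\,h\;,\\
N_{xx}&=N_{yy}+c\,\Delta^2\zeta^{\lambda+2}\,h\;,\\
N_{Lx}&=N_{xL}=ic\,\Delta\,\zeta^{\lambda+1}(D+1)\,h\;,
\qquad c=\frac{n_T-n_L}{\kappa(\kappa+1)}\;.
\end{aligned}
\label{N}
\end{equation}
We have omitted a common factor which contains $W^{2\lambda}$, the signature
factor and the proton vertex. Thus the helicity flip elements are fixed by the
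two forward couplings $n_L$ and $n_T$.

\subsection{Formation of the pion pair}

The component of $T|\gamma_j\rangle$ in the space created by the current is
$\sum_ig_{ij}(\hat M^2)|J_i\rangle$, with $g_{ij}\propto M^{-\ell_i}A_{ij}$.
By (\ref{A}) this is a power series in $M^2$, that is, a sum of total
derivatives of the current acting on the vacuum. Different conformal operators
have vanishing two-point functions, so no other operator contributes to this
component. Therefore $g_{ij}$ is exactly the coefficient of the current and
its derivatives in the expansion (ii).

This coefficient does not depend on the final state, and we may use it for
physical pions. From
$\langle\pi^+\pi^-|J^\mu|0\rangle=(k_+-k_-)^\mu F_\pi$ the matrix element of
the component $J_i$ is $M^{\ell_i}v_\pi F_\pi\hat k_i$. The phase space gives
one more power of $v_\pi$, and we arrive at (\ref{xs}). Note that $F_\pi$ is
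the full form factor. It contains the $\rho$, the heavier resonances and the
continuum, so no separate background has to be added.

It remains to show that the current dominates. An operator of collinear twist
$\tau$ (dimension minus spin projection on the light-cone direction) creates a
state with $G=-(\tau-1)$. Let its helicity differ from that of the photon by
$m$ units. Rotational and scale invariance fix its coefficient at
$\Delta\ll Q$ to be proportional to
$$(\Delta/Q)^{|m|}\,Q^{1-\kappa-\lambda-\tau}.$$
For each helicity the smallest $\tau$ therefore wins.

By (i), only operators with the charge parity, flavour and chiral properties
of the current can appear. Their smallest canonical twist is 2 for helicity 0
and 3 for helicity $\pm1$, and it is larger for higher helicities. The current
has exactly these two values. All other operators of the same canonical twist
have positive anomalous dimensions \cite{erbl,bbkt}. This is the mechanism
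which selects the asymptotic distribution amplitudes, and it shows that
(\ref{A}) is the leading term of each helicity amplitude.

\subsection{Check at leading order}

At leading order the current creates a $q\bar q$ pair with separation
$r=\zeta/\sqrt{z(1-z)}$ and azimuth $\varphi$. With $\xi=1-2z$, the states
$|\zeta,\vec b,i\rangle$ have the wave functions
$$\chi_L=\sqrt{1-\xi^2}\;,\qquad\chi_x=\xi\cos\varphi\pm i\sin\varphi\;,\qquad
\chi_y=\xi\sin\varphi\mp i\cos\varphi\;,$$
where the signs refer to the quark helicity. At this order the factor
$\zeta^\lambda$ is absent and $\kappa=2-2\gamma$. The two-gluon eigenfunction
\cite{lip} is proportional to
$$r^\kappa\int_0^1dv\,[v(1-v)]^{\kappa/2-1}\,e^{i(v-z)\vec\Delta\cdot\vec r},$$
up to $\varphi$-independent terms of relative order $\Delta^2r^2$ and higher
orders in $\Delta$. With this weight the mean values of $v-z$ and $(v-z)^2$
are $\xi/2$ and $[\xi^2+1/(\kappa+1)]/4$.

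The average over $z$ is taken with the weight $[z(1-z)]^{\gamma-1}$, so that
$\langle\xi^2\rangle=1/(3-\kappa)$. Omitting $\zeta^\kappa$ and keeping the
lowest power of $\Delta$, we find
\begin{equation}
\begin{gathered}
n_L=\langle1-\xi^2\rangle\;,\qquad n_T=\tfrac12\langle1+\xi^2\rangle\;,\\
N_{Lx}=\frac{i\Delta\zeta}2\langle\xi^2\rangle\;,\qquad
N_{xx}-N_{yy}=\frac{\Delta^2\zeta^2}8
\Big(\langle\xi^2\rangle+\frac1{\kappa+1}\Big)\;.
\end{gathered}
\label{lo}
\end{equation}
The first line gives $c=1/[2(\kappa+1)(3-\kappa)]$. The two elements in the
second line are then $ic(\kappa+1)\Delta\zeta$ and $c\Delta^2\zeta^2$, as
(\ref{N}) requires.

\section{$\sigma_L/\sigma_T$ ratio and helicity amplitudes at large $Q^2$}

At $\Delta=0$ we have $N_{LL}=n_L\zeta^{2\nu}$ and $N_{xx}=n_T\zeta^{2\nu}$,
where $2\nu=\kappa+\lambda$. We take $\nu>0$ and use the integrals \cite{gr}
\begin{align}
\int_0^\infty d\zeta\,\zeta^{2\nu+1}K_\ell^2(Q\zeta)&=
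\frac{2^{2\nu-1}\,\Gamma^2(\nu+1)\Gamma(\nu+1+\ell)\Gamma(\nu+1-\ell)}
{Q^{2\nu+2}\,\Gamma(2\nu+2)}\;,\label{KK}\\
\int_0^\infty d\zeta\,\zeta^{\mu-1}K_\ell(Q\zeta)&=
\frac{2^{\mu-2}}{Q^\mu}\,\Gamma\Big(\frac{\mu+\ell}2\Big)
\Gamma\Big(\frac{\mu-\ell}2\Big)\;.\label{K}
\end{align}
From (\ref{tot}) and (\ref{KK}) it follows that
$\sigma^{tot}\propto W^{2\lambda}Q^{-2\nu}$, so $\lambda$ and $\nu$ are the
exponents of Sect.~1. It also follows that
$R_{DIS}=\nu n_L/[(\nu+1)n_T]$. In the notation of (\ref{main}),
\begin{equation}
\kappa=2\nu-\lambda\;,\qquad\frac{n_T}{n_L}=\frac a{\nu+1}\;,\qquad
\frac c{n_L}=\frac\eta{(\nu+1)(\kappa+1)}\;.
\label{fix}
\end{equation}

Let the first index of a helicity amplitude refer to the pair and the second
to the photon. With $\vec e_\pm=\mp(\vec e_x\pm i\vec e_y)/\sqrt2$,
$$T_{00}=A_{LL}\;,\qquad T_{1\pm1}=\frac{A_{yy}\pm A_{xx}}2\;,\qquad
T_{01}=-\frac{A_{Lx}}{\sqrt2}\;,\qquad T_{10}=-\frac{A_{xL}}{\sqrt2}\;.$$
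Eqs.~(\ref{A}), (\ref{N}) and (\ref{fix}) give their ratios, and hence the
whole spin density matrix, with no free parameter. The integrals converge for
$|t|<Q^2$ and contain all the powers of $M^2/Q^2$ and $t/Q^2$ which accompany
the current. The proton vertex has cancelled, so the ratios are the same when
the proton flips its spin or dissociates into a state of low mass.

For the leading power we put $J_0=1$, $J_1=M\zeta/2$ and $h=\zeta^\kappa$. By
(\ref{K}) the integrals of $\zeta^{2\nu+1}K_0$, $\zeta^{2\nu+2}K_1$,
$\zeta^{2\nu+3}K_0$ and $\zeta^{2\nu+4}K_1$ are in the proportion
$$1\;:\;\frac{2(\nu+1)}Q\;:\;\frac{4(\nu+1)^2}{Q^2}\;:\;
\frac{8(\nu+1)^2(\nu+2)}{Q^3}\;.$$
Therefore
\begin{equation}
\begin{aligned}
\frac{T_{11}}{T_{00}}&=a\,\frac MQ\;,&\qquad
\frac{T_{10}}{T_{00}}&=-\sqrt2\,\eta\,(\nu+1)\,\frac{M\sqrt{|t|}}{Q^2}\;,\\
\frac{T_{01}}{T_{00}}&=\sqrt2\,\eta\,\frac{\sqrt{|t|}}Q\;,&
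\frac{T_{1-1}}{T_{00}}&=-2\eta\,\frac{(\nu+1)(\nu+2)}{2\nu-\lambda+1}\,
\frac{M|t|}{Q^3}\;.
\end{aligned}
\label{hel}
\end{equation}
Since $\sigma_L\propto|T_{00}|^2+2|T_{10}|^2$ and
$\sigma_T\propto|T_{11}|^2+|T_{01}|^2+|T_{1-1}|^2$, this proves
eq.~(\ref{main}). For cross sections integrated over $t$ one has to replace
$|t|$ there by its mean value in longitudinal production.

The form factor has dropped out of (\ref{main}), together with every
interference contained in it. The fall with $M$ remains at arbitrarily large
$Q^2$. At $t=0$ it amounts to a factor $(1.1/0.6)^2\approx3.4$ between $M=0.6$
and 1.1 GeV, against about 1.7 in \cite{rs}. The formula also covers the
region of the heavier $\rho$ resonances, which was left open there.

Elimination of $R_{DIS}$ from (\ref{hel}) gives a relation between
helicity conserving and helicity flip production,
\begin{equation}
\frac QM\,\frac{T_{11}}{T_{00}}=\nu+1+(2\nu-\lambda)\,
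\frac Q{\sqrt{2|t|}}\,\frac{T_{01}}{T_{00}}\;.
\label{rel}
\end{equation}
It can be tested with exclusive data alone, because
$d\sigma_L/dt\propto W^{4\lambda}Q^{-2-4\nu}$.

As stressed in \cite{rs}, the decay angular distribution measures the
probability $r_{00}$ that the pair has helicity zero, and this need not give
the true $R$. For equal longitudinal and transverse photon fluxes we find for
the $P$-wave
\begin{equation}
\frac{r_{00}}{1-r_{00}}=
\frac{|T_{00}|^2+|T_{01}|^2}{|T_{11}|^2+|T_{1-1}|^2+2|T_{10}|^2}
\simeq\frac{Q^2}{a^2M^2}=R\,\Big(1+\frac{2\eta^2|t|}{a^2M^2}\Big)\;.
\label{ang}
\end{equation}
Thus the relative difference between the two ratios does not vanish at large
$Q^2$.

As an illustration take $R_{DIS}=0.25$, $\nu=0.85$ and $\lambda=0.2$, so that
$a=3.4$ and $\eta\approx1.03$. At the $\rho$ peak and $Q^2=20$ GeV$^2$ the
forward ratio (\ref{main}) is $R\approx2.9$. At $|t|=0.2$ GeV$^2$ one has
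$T_{01}/T_{00}\approx0.15$, and (\ref{ang}) exceeds $R$ by 6\%.

The known formulae are the first approximation to (\ref{hel}). With
$\nu=1-\gamma$, eq.~(\ref{lo}) gives the leading order value
$R_{DIS}=2\gamma(1-\gamma)/[(1+\gamma)(2-\gamma)]$ of \cite{ch}, and
$$a=\frac{(2-\gamma)(1+\gamma)}{2\gamma}\;,\qquad
\eta=\frac{2-\gamma}{4\gamma}\;.$$
In the leading $\ln Q^2$ approximation $\nu+1=2-\gamma$ is replaced by 2. We
then recover $R$ of \cite{mrt} and the ratios $T_{11}/T_{00}$,
$T_{01}/T_{00}$, $T_{10}/T_{00}$ of \cite{ik}.\footnote{At small $\gamma$ the
modulus of our $T_{1-1}/T_{00}$ agrees with the quotient of eqs.~(3.37) and
(3.11) of the arXiv version of \cite{ik}. Their eq.~(3.38) is twice this
quotient, and their sign is opposite to ours. Our sign follows also from the
direct calculation (\ref{lo}).}

At $t=0$ the mass corrections can be summed in closed form. Expanding
$J_\ell$ in (\ref{A}) and using (\ref{K}) term by term, we see that the
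leading power is multiplied by the hypergeometric function
$$F(\nu+1,\nu+1+\ell;1+\ell;-M^2/Q^2)=(1-w)^{\nu+1}F(\nu+1,-\nu;1+\ell;w)\;,$$
where $w=M^2/(M^2+Q^2)$. Hence
\begin{equation}
R(t=0)=\frac{Q^2}{M^2}\left[\frac{R_{DIS}}\nu\;
\frac{F(\nu+1,-\nu;1;w)}{F(\nu+1,-\nu;2;w)}\right]^2 .
\label{exact}
\end{equation}
The first correction to (\ref{main}) is the factor $1-\nu(\nu+1)M^2/Q^2$,
which makes the fall with $M$ somewhat steeper.

In the forward direction the restriction to one Pomeron term can be removed,
since (\ref{A}) and (\ref{tot}) were derived without it. Define, at fixed $W$,
$$S_j(Q^2)=\Big(1-2\frac\partial{\partial\ln Q^2}\Big)\,
\frac2\pi\int_0^{\pi/2}d\theta\;
\sigma_j^{tot}\Big(\frac{Q^2}{4\cos^2\theta}\Big)\;.$$
This operation multiplies a power $Q^{-2\nu}$ by
$\Gamma(2\nu+2)/\Gamma^2(\nu+1)$. Comparison of (\ref{KK}) with (\ref{K}) then
gives, at $M\ll Q$,
$$T_{00}=\frac2{C'Q}\,S_L\;,\qquad
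T_{11}=-\frac{2M}{C'Q^2}\,\frac{\partial S_T}{\partial\ln Q^2}\;.$$
These relations are linear and do not contain $\nu$. So they hold for any
$N_{jj}(\zeta)$ which is a superposition of powers with ${\rm Re}\,\nu>0$, and
\begin{equation}
R(t=0)=\frac{Q^2}{M^2}\,
\left|\frac{S_L}{\partial S_T/\partial\ln Q^2}\right|^2 .
\label{gen}
\end{equation}
Here $\sigma_j^{tot}$ is the complex quantity (\ref{tot}), whose phase follows
from its energy dependence. Eq.~(\ref{gen}) allows for a Pomeron cut and for
absorptive corrections.

All these results are asymptotic, and the limit is approached slowly. With a
running coupling and three flavours, the first neglected operator is
suppressed only by $\alpha_s(Q^2)^{50/81}$ \cite{erbl}. Its effect on the
forward ratio largely cancels, at least at leading order and without
three-parton terms. In that approximation its Gegenbauer coefficient $a_2$
multiplies $1-\xi^2$ in (\ref{lo}) by $1+\frac32a_2(5\xi^2-1)$ and adds
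$\frac14a_2(15\xi^4-6\xi^2-1)$ to $1+\xi^2$ \cite{bbkt,bous}. Using
$\langle\xi^4\rangle=3/[(1+2\gamma)(3+2\gamma)]$, we get to first order in
$a_2$
$$\frac{\delta R}R=\frac{5\gamma(1-\gamma)}{(1+\gamma)(3+2\gamma)}\,a_2\;,$$
and the coefficient is below $1/4$ for $0<\gamma<1$.

Other corrections may be larger at present values of $Q^2$. We have not
computed the three-parton or the $\beta$-function terms. The end-point region
$r>1/\Lambda_{QCD}$ gives a fraction of order $(\Lambda_{QCD}/Q)^{2\gamma}$ of
$n_T$ in (\ref{lo}). Exchange with conformal spin two is suppressed by a power
of energy, but it contributes to $T_{1-1}$ with two powers of $1/Q$ fewer than
in (\ref{hel}) \cite{ik}. Finally, the neglected operators produce an
$F$-wave, which should be separated before (\ref{ang}) is compared with data.
For these reasons we make no fit to the HERA measurements.

\section{Conclusion}

We have expressed $\sigma_L/\sigma_T$ and all the helicity ratios for
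diffractive pion pair production at large $Q^2$ through three inclusive
quantities, $R_{DIS}$, $\nu$ and $\lambda$. If short distances dominate,
eqs.~(\ref{main}), (\ref{hel}) and (\ref{rel}) hold to all orders in
$\alpha_s$ in the conformal limit, where higher orders can change only the
values of these three quantities. The interference of the $\rho$ with the
background cancels in the ratios. The forward ratio nevertheless falls as
$1/M^2$, and this fall does not weaken as $Q^2$ grows.

\end{document}
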